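\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.85in,textwidth=6.75in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,d}

\title[A Square-Root Bound in the Jensen--P\'olya Criterion]{A Square-Root Bound in the Asymptotic Jensen--P\'olya Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ono recently proved that the degree $d$ Jensen polynomial of a
Dedekind zeta-function has at least $d-O_K(\sqrt{d\log d})$ distinct
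negative zeros. For the Riemann zeta-function, we prove unconditionally
that there are at least $d-0.91\sqrt d$ for all large $d$. We obtain
$d-O_K(\sqrt d)$ whenever $K$ lies in an abelian extension of a quadratic
field, which covers all abelian and all cubic fields. For every number
field, we bound the number of missing zeros from both sides in terms of
the zeros of $\zeta_K$ off the critical line. We also show that an error
$o(\sqrt d)$ for $\Q$, or $o(\sqrt{d\log d})$ for a general field, is
equivalent to a zero-density statement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Riemann Hypothesis (RH) can be read as a statement about a sequence
of real polynomials. Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$,
and define the numbers $\gamma(j)$ and the Jensen polynomials of degree $d$
and shift $n$ by
\begin{equation}\label{eq:J}
 \xi\!\left(\frac12+\sqrt z\right)=\sum_{j\ge0}\frac{\gamma(j)}{j!}z^j,
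 \qquad
 J^{d,n}(X)=\sum_{j=0}^d\binom dj\gamma(n+j)X^j.
\end{equation}
By the criterion of Jensen and P\'olya \cite{Polya}, RH holds exactly when
every unshifted polynomial $J_d=J^{d,0}$ is \emph{hyperbolic}, that is, has
only real zeros.

Hyperbolicity is known when the shift is large. Griffin, Ono, Rolen, and
Zagier \cite{GORZ} proved this for each fixed degree, an effective version
followed in \cite{GORTTW}, and Kim and Lee \cite{KL} reached
$n\gg_\varepsilon d^{1/2+\varepsilon}$. Without a shift, Chasse
\cite{Chasse} deduced hyperbolicity for $d\le H^2$ from RH up to height
$H$. For unbounded degrees, Ono \cite{Ono} proved by a saddle-point
analysis that $J_d$ has at least $d-C\sqrt{d\log d}$ distinct negative
zeros, and we know of no later improvement. Our first theorem removes the
logarithm and supplies an explicit constant.

\begin{theorem}\label{thm:main}
For all sufficiently large $d$, the polynomial $J_d(X)$ has at least
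$d-0.91\sqrt d$ distinct negative real zeros.
\end{theorem}

This is a consequence of an inequality valid for every number field $K$.
With $\Delta_K$ the absolute discriminant and $(r_1,r_2)$ the signature, put
\[
 \xi_K(s)=\tfrac12s(s-1)\Delta_K^{s/2}
 \bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}
 \bigl(2(2\pi)^{-s}\Gamma(s)\bigr)^{r_2}\zeta_K(s),
\]
and let $J_{K,d}$ be the unshifted polynomial obtained from $\xi_K$ as in
\eqref{eq:J}. It is nonzero for large $d$, and we set
\[
 E_K(d)=d-\#\{X<0:\ J_{K,d}(X)=0\}.
\]
In particular, $J_{K,d}$ has at most $E_K(d)$ nonreal zeros, counted with
multiplicity. The general theorem of \cite{Ono} is
$E_K(d)\ll_K\sqrt{d\log d}$. We write the zeros of $\xi_K$ as
$\rho=\frac12+\delta_\rho+it_\rho$ and always count them with multiplicity.

\begin{theorem}\label{thm:two-sided}
For each number field $K$ there is a constant $C_K$ such that, for all
sufficiently large $d$,
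\begin{equation}\label{eq:two-sided}
 \#\left\{\rho:\ t_\rho>0,\ \frac{\sqrt d\,|\delta_\rho|}{t_\rho}\ge(\log d)^3\right\}
 \le E_K(d)\le
 C_K+\sum_{t_\rho>0}\log^+\frac{\sqrt{30d}\,|\delta_\rho|}{t_\rho}.
\end{equation}
\end{theorem}

Thus, for $\alpha\ge0$, the bound $E_K(d)\ll d^{\alpha+\varepsilon}$ holds
for all $\varepsilon>0$ if and only if
$\sum_{t_\rho>0}(|\delta_\rho|/t_\rho)^s$ converges for all $s>2\alpha$.
A second upper bound is stronger if many zeros lie far from the line. Put
\[
 V_K(T)=\sum_{0<t_\rho\le T}\delta_\rho^2,\qquad
 \eta_K(d)=1+\sup_{d^{1/3}\le T\le d}\left(\frac{V_K(T)\log T}{T}\right)^{1/2}.
\]
The supremum measures the root mean square distance from the critical line
in units of the mean spacing. Trivially $\eta_K(d)\ll_K\log d$, so the next
theorem contains the bound of \cite{Ono} for every field.

\begin{theorem}\label{thm:Dedekind}
For every number field $K$, we have $E_K(d)\ll_K\sqrt{d\,\eta_K(d)}$.
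If $K$ is contained in an abelian extension of a quadratic field, in
particular if $K$ is abelian or cubic, then $J_{K,d}(X)$ has at least
$d-O_K(\sqrt d)$ distinct negative real zeros.
\end{theorem}

The last theorem identifies what any further saving requires. Let
$N_K(\sigma,T)$ count the zeros with $\Re\rho\ge\sigma$ and $0<t_\rho\le T$.

\begin{theorem}\label{thm:converse}
The following equivalences hold.
\begin{enumerate}
\item[(a)] $E_\Q(d)=o(\sqrt d)$ if and only if
$N_\Q(\frac12+\varepsilon/\log T,T)=o(T\log T)$ for every $\varepsilon>0$.
\item[(b)] For each $K$, $E_K(d)=o(\sqrt{d\log d})$ if and only if
$N_K(\frac12+\varepsilon,T)=o(T\log T)$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that $E_\Q(d)=o(\sqrt d)$, nor that $E_K(d)\ll_K\sqrt d$
for all fields. By Theorem~\ref{thm:converse}, the first would put almost
all zeros of $\zeta$ within $o(1/\log T)$ of the critical line, and the
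second would give the Bohr--Landau theorem for every $\zeta_K$. As far as
we know, both problems are open. Our results give no new information about
the zeros of $\zeta_K$ themselves (compare Farmer \cite{Farmer}).
\end{remark}

The proofs do not use the asymptotic formula of \cite{Ono}. After
rescaling, forming the Jensen polynomial multiplies the $j$th Taylor
coefficient by approximately $e^{-j(j-1)/2d}$. This Gaussian multiplier is
a heat flow in the variable $\log z$. De Bruijn \cite{dB} showed that the
heat flow contracts a strip containing all the zeros, and Cardon,
Forg\'acs, Piotrowski, Sorensen, and White \cite{CFPSW} treated sectors.
Those results control the zero that is farthest from the axis. Our main
step is an inequality for the \emph{product} of the $k$ largest angles,
which allows us to count the zeros that remain nonreal. We apply it to the
factor of $\xi_K$ carrying the zeros up to height $d^{3/5}$, and then
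restore the other zeros without losing real roots.

Section~\ref{sec:preliminaries} passes to the Gaussian multiplier, and
Section~\ref{sec:heat} studies the flow. The large zeros are restored in
Section~\ref{sec:restoring}. We prove the upper bounds in
Section~\ref{sec:counting}, and the lower bounds in
Section~\ref{sec:converse}.

\section{The zeros and the Cauchy integral}\label{sec:preliminaries}

We fix notation and show that, for a truncated product, the Jensen
multiplier is a Gaussian multiplier preceded by a small displacement of the
zeros. The field $K$ is fixed, $d$ is sufficiently large, and the positive
constants $c,C$ and all implied constants may depend on $K$.

\subsection{Products and multipliers}

Hadamard's theorem gives $\xi_K(\frac12+\sqrt z)=c_Kz^{m_K}F(z)$, where
$c_K\ne0$ and
\[
 F(z)=\prod_\lambda\left(1+\frac z\lambda\right)=\sum_{j\ge0}a_jz^j,
 \qquad \lambda=(t_\rho-i\delta_\rho)^2.
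\]
There is one factor for each pair $\{\rho,1-\rho\}$ with $\rho\ne1/2$. The
product is infinite and real, and we have the standard bounds
\cite[Proposition~5.7]{IK}
\begin{equation}\label{eq:zeros}
 |\delta_\rho|\le\tfrac12,\qquad
 \#\{\lambda:\ t\le|\lambda|^{1/2}\le t+1\}\ll\log(t+2)\quad(t\ge0).
\end{equation}
Sections~\ref{sec:preliminaries}--\ref{sec:restoring} need no further
properties of $\zeta_K$.

Define a linear operator by $\J_dz^j=\kappa_d(j)z^j$, where
$\kappa_d(j)=\prod_{0\le i<j}(1-i/d)$. Then $J_{K,d+m_K}(X)$ is a nonzero
constant times $X^{m_K}(\J_dF)(dX)$. Hence
\begin{equation}\label{eq:E}
 E_K(d+m_K)=m_K+E(d),\qquad E(d):=d-\#\{z<0:\ \J_dF(z)=0\}.
\end{equation}
As in \cite{Ono}, Cauchy's formula gives
\begin{equation}\label{eq:Cauchy}
 \J_dF(z)=\int_{-\pi}^{\pi}F(ze^{i\phi})W_d(\phi)\dd\phi,\qquad
 W_d(\phi)=\frac{d!}{2\pi d^d}e^{d(e^{i\phi}-i\phi)}\ll\sqrt d\,e^{-d\phi^2/5},
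\end{equation}
and $W_d$ has integral one.

Let $G$ be a subproduct of $F$. If $\widetilde G$ arises from $G$ by
multiplying its nonconstant Taylor coefficients by numbers in $[0,1]$, then
$|\widetilde G(z)|\le\prod_\lambda(1+|z/\lambda|)$. For $T\ge2$,
\eqref{eq:zeros} and Jensen's formula therefore give
\begin{equation}\label{eq:growth}
 \max_{|z|\le T^2}|\widetilde G(z)|\le e^{CT\log T},\qquad
 \#\{\text{zeros of $\widetilde G$ in }|z|\le T^2\}\ll T\log T.
\end{equation}
Put $p_\lambda(z)=z/(z+\lambda)$, and let $S_G(z)=\sum|p_\lambda(z)|$,
summed over the factors of $G$.

\begin{lemma}\label{lem:matching}
Let $2\le T\le d$ and $\epsilon>0$ satisfy $\epsilon T\log d\to0$ as
$d\to\infty$. Suppose that $\widetilde G$ is entire and that
$\widetilde G/G=1+o(1)$ uniformly wherever $S_G\ll\epsilon^{-1}\log d$.
Then the factors of $G$ with $|\lambda|\le T^2$ can be matched injectively,
respecting multiplicities, with zeros $-\lambda(1+O(\epsilon\log d))$ of
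$\widetilde G$.
\end{lemma}

\begin{proof}
Consider the disks $|z+\lambda|\le\epsilon|\lambda|$ for the factors of
$G$, and let $U$ be a component of their union that contains a disk with
$|\lambda|\le T^2$. If two disks meet and one has $|\lambda|\le4T^2$, their
values of $|\lambda|^{1/2}$ differ by $O(\epsilon T)=o(1/\log d)$. Thus $U$
consists of $O(\log d)$ disks. Otherwise a connected family of
$\lceil C\log d\rceil$ of them would contradict \eqref{eq:zeros}.

For $z\in\partial U$, put $t=|z|^{1/2}\le2T$. The $O(\log d)$ terms of
$S_G(z)$ with $\bigl||\lambda|^{1/2}-t\bigr|\le1$ are each at most
$1+1/\epsilon$. The others contribute at most
$\sum t^2/\bigl||\lambda|-t^2\bigr|\ll T\log^2d$. Hence
$S_G\ll\epsilon^{-1}\log d$ on $\partial U$, and Rouch\'e's theorem applies
to $U$.
\end{proof}

\subsection{The Gaussian multiplier}

Let $F_1(z)=\sum_{j\le m}f_jz^j$ be the product of the factors of $F$ with
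$|\lambda|\le d^{6/5}$. Its degree satisfies $m\ll d^{3/5}\log d$. Put
\begin{equation}\label{eq:G}
 \tau_d=\frac1{2d},\qquad \nu(j)=\kappa_d(j)e^{\tau_dj(j-1)},\qquad
 G_\tau(z)=\sum_{j=0}^mf_j\nu(j)e^{-\tau j(j-1)}z^j.
\end{equation}
Then $0<\nu(j)\le1$ for $j\le m$, and $G_{\tau_d}=\J_dF_1$ exactly.

\begin{lemma}\label{lem:initial}
The zeros of $G_0$ can be listed as $-\lambda(1+O(d^{-5/8}\log d))$, where
$\lambda$ runs over the factors of $F_1$.
\end{lemma}

\begin{proof}
Extend $\nu$ by $\nu(u)=e^{\tau_du(u-1)}d^{-u}\Gamma(d+1)/\Gamma(d+1-u)$.
We have $\nu(0)=\nu(1)=1$, and for $|u|\le d^{2/3}$,
\[
 (\log\nu)''(u)=\frac1d-(\log\Gamma)''(d+1-u)\ll d^{-4/3}.
\]
Hence $\nu(u)\ll1$ on this disk. Newton's interpolation formula gives
\[
 G_0(z)=\sum_{n=0}^mc_nz^nF_1^{(n)}(z),\qquad
 c_n=\frac1{2\pi i}\oint_{|u|=d^{2/3}}\frac{\nu(u)\dd u}{u(u-1)\cdots(u-n)}
 \ll(2d^{-2/3})^n,
\]
with $c_0=1$. Since $|z^nF_1^{(n)}/F_1|\le S_{F_1}^n$, we have
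$G_0/F_1=1+o(1)$ wherever $S_{F_1}=o(d^{2/3})$. Now apply
Lemma~\ref{lem:matching} with $T=d^{3/5}$ and $\epsilon=d^{-5/8}$.
\end{proof}

\section{Zeros under the heat flow}\label{sec:heat}

We follow the zeros of $G_\tau$ for $0\le\tau\le\tau_d$ and give two bounds
for the number that are still nonreal at the final time. A dot denotes
differentiation in $\tau$.

\subsection{The equations of motion}

Fix $R_0\ge10^4$ different from every $|\lambda|$, and let $m_0$ count the
$\lambda$ with $|\lambda|<R_0$. As $d\to\infty$, $G_\tau$ tends to $F$
locally uniformly, uniformly in $\tau$. Thus $G_\tau$ has $m_0$
\emph{inner} zeros in a fixed compact subset of $|z|<R_0$, and its other
zeros satisfy $|z|>R_0$. We write these \emph{outer} zeros as
$z_j=-e^{\sigma_j+i\theta_j}$ with $|\theta_j|\le\pi$, and let $k(\tau)$
count those with $\theta_j>0$. The next lemma adapts the familiar dynamics
of \cite{CSV} and \cite[Proposition~3.1]{Polymath}.

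\begin{lemma}\label{lem:motion}
The function $k(\tau)$ is nonincreasing, and $|\theta_j|\le1/10$
throughout. Except at finitely many times, the zeros are simple and
\begin{equation}\label{eq:motion}
 \dot\sigma_j=O(m)+\sum_{l\ne j}\frac{\sinh X}{\cosh X-\cos Y},\qquad
 \dot\theta_j=O(|\theta_j|)-\sum_{l\ne j}\frac{\sin Y}{\cosh X-\cos Y}.
\end{equation}
Here $X=\sigma_j-\sigma_l$ and $Y=\theta_j-\theta_l$, and the sums run over
the outer zeros.
\end{lemma}

\begin{proof}
We have $\dot G_\tau=-z^2G_\tau''$. If $z_0$ is a zero of $G_\tau$ of
multiplicity $q$, Taylor expansion shows that
$h^{-q/2}G_{\tau+h}(z_0(1+\sqrt h\,y))$ tends to a nonzero multiple of
$e^{-\partial_y^2}y^q$ as $h\to0$. This Hermite polynomial has simple real
zeros. So multiple zeros occur only at isolated times, and a real zero
splits into real zeros for $h>0$. Hence $k(\tau)$ is nonincreasing.

When the zeros are simple, $\dot z_j/z_j=\sum 2z_j/(z_j-z)$, summed over
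the other zeros $z$. An outer zero contributes $1+\coth\frac12(X+iY)$. The
inner zeros contribute a function of $\sigma_j+i\theta_j$ that is real on
the real axis and is bounded together with its derivative. This proves
\eqref{eq:motion}. Initially $|\theta_j|\le1/50$ by \eqref{eq:zeros} and
Lemma~\ref{lem:initial}. As long as all $|\theta_j|\le1/10$, the largest
angle satisfies $\dot\theta_j\le C\theta_j$, so it never reaches $1/10$.
\end{proof}

\subsection{The product of the largest angles}

A zero can be pushed away from the real axis by a zero with a larger
angle. In logarithmic coordinates, the second zero moves toward the axis
by at least as much.

\begin{proposition}\label{prop:log}
We have $2k(\tau_d)\le\sum_{t_\rho>0}\log^+\bigl(\sqrt{30d}\,|\delta_\rho|/t_\rho\bigr)$.
\end{proposition}

\begin{proof}
Put $k=k(\tau_d)$. At each time, order the positive angles as
$\theta_1\ge\theta_2\ge\cdots$. There are at least $k$ of them. Set
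\[
 y_j=\tan(\theta_j/2),\qquad \Lambda(\tau)=\sum_{j\le k}\log(y_j^2+\tau/2).
\]
We compute $\dot y_j/y_j=\dot\theta_j/\sin\theta_j$ from \eqref{eq:motion}.
The real outer zeros make a nonpositive contribution. The conjugate of
$z_j$ contributes $-\cos\theta_j/\sin^2\theta_j=-(1-y_j^4)/(4y_j^2)$.
Another conjugate pair, with angles $\pm\theta_l$, contributes $-I_{jl}$,
where
\[
 I_{jl}=\frac{2(\chi\cos\theta_l-\cos\theta_j)}
 {(\chi-\cos(\theta_j-\theta_l))(\chi-\cos(\theta_j+\theta_l))},
 \qquad \chi=\cosh(\sigma_j-\sigma_l).
\]
The denominator is positive and symmetric in $j,l$. Thus $I_{jl}\ge0$ for
$j<l$. Also $I_{jl}+I_{lj}\ge0$, since its numerator is
$2(\chi-1)(\cos\theta_j+\cos\theta_l)$.

Let $\omega_j=y_j^2/(y_j^2+\tau/2)$ for $j\le k$, and $\omega_j=0$ for
$j>k$. These weights are nonincreasing in $j$. Since
\[
 \frac{d}{d\tau}\left(y_j^2+\frac\tau2\right)\le Cy_j^2-2y_j^2\sum_{l\ne j}I_{jl},
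\]
we obtain, for almost every $\tau$,
\[
 \dot\Lambda\le Ck-2\sum_{j<l}\bigl((\omega_j-\omega_l)I_{jl}
 +\omega_l(I_{jl}+I_{lj})\bigr)\le Ck.
\]
The function $\Lambda$ is continuous, and locally Lipschitz outside a
finite set. Integration gives
\begin{equation}\label{eq:product}
 (4d)^{-k}\le e^{\Lambda(\tau_d)}\le e^{Ck/d}\prod_{j\le k}y_j(0)^2.
\end{equation}
The last product is the product of $|\tan(\theta/2)|$ over $2k$ zeros of
$G_0$. By Lemma~\ref{lem:initial}, its factors are
$|\delta_\rho|/t_\rho+o(d^{-1/2})$ for $2k$ of the zeros $\rho$ with
$t_\rho>0$. Multiply \eqref{eq:product} by $(30d)^k$ and use
$\log(x+\epsilon)\le\log^+x+\epsilon$ for $\epsilon>0$. This yields
\[
 k\left(\log\tfrac{15}2-o(1)\right)
 \le\sum_{t_\rho>0}\log^+\frac{\sqrt{30d}\,|\delta_\rho|}{t_\rho},
\]
and $\log\frac{15}2>2$.
\end{proof}

\subsection{The collective estimate}

Many nonreal zeros approach the axis faster than a single pair does. We
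measure this effect with weighted sums of the angles.

\begin{lemma}\label{lem:weighted}
Let $w>0$ be smooth with $|w'|,|w''|\le w$, and put
$\Phi_p=\sum_jw(\sigma_j)|\theta_j|^p$. Let $B_0,B_1,\dots$ be disjoint
intervals of length $1/2$, and let $k_n$ count the $j$ with $\theta_j>0$
and $\sigma_j\in B_n$. Except at finitely many times,
\[
 \dot\Phi_2\le Cm\Phi_2,\qquad
 \dot\Phi_1\le Cm\Phi_1-c\sum_nk_n^2\inf_{B_n}w.
\]
\end{lemma}

\begin{proof}
Let $p\in\{1,2\}$ and $g(\theta)=|\theta|^p$, with $g'(0)=0$. This
convention is harmless because real zeros have $\dot\theta_j=0$.
Subscripts denote values at the $j$th zero. The $O$-terms in
\eqref{eq:motion} contribute $O(m\Phi_p)$ to $\dot\Phi_p$, and an unordered
pair $\{j,l\}$ contributes
\begin{equation}\label{eq:pair}
 \frac{(w_j'g_j-w_l'g_l)\sinh X-(w_jg_j'-w_lg_l')\sin Y}{\cosh X-\cos Y}.
\end{equation}
Put $e_{jl}=w_jg_j+w_lg_l$, so that $\sum_{\{j,l\}}e_{jl}\le m\Phi_p$. Note
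that $e^{-|X|}\le w_j/w_l\le e^{|X|}$ and $(|g_j'|+|g_l'|)|Y|\ll g_j+g_l$.
It follows that \eqref{eq:pair} is $O(e_{jl})$ when $|X|>1/2$.

For $|X|\le1/2$, the quotients of $\sinh X$ and $\sin Y$ by
$\cosh X-\cos Y$ are $2X/(X^2+Y^2)+O(|X|)$ and $2Y/(X^2+Y^2)+O(|Y|)$.
Expanding $w$ and $w'$ about $\sigma_l$ turns \eqref{eq:pair} into
\[
 2\,\frac{w_l'X(g_j-g_l-g_j'Y)-w_l(g_j'-g_l')Y}{X^2+Y^2}+O(e_{jl}).
\]
By convexity, $|g_j-g_l-g_j'Y|\le(g_j'-g_l')Y$. Since $|w_l'X|\le w_l/2$,
the main term is at most $-w_l(g_j'-g_l')Y/(X^2+Y^2)\le0$. This proves the
first inequality.

For $p=1$, retain the pairs in one interval $B_n$ whose angles have
opposite signs. With $j,l$ running over the $k_n$ zeros counted there,
their main terms total at most $-2\inf_{B_n}w$ times
\[
 \sum_{j,l}\frac{\theta_j+\theta_l}{(\sigma_j-\sigma_l)^2+(\theta_j+\theta_l)^2}
 =\frac1\pi\int_{\mathbb R}\Bigl(\sum_j\frac{\theta_j}{(x-\sigma_j)^2+\theta_j^2}\Bigr)^2\dd x.
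\]
Each Poisson kernel has at least half of its mass in the unit interval
concentric with $B_n$. By Cauchy--Schwarz, the integral is $\gg k_n^2$.
\end{proof}

\begin{proposition}\label{prop:collective}
Suppose that $1\le\eta\ll\log d$ and that $V_K(T)\le\eta^2T/\log T$ for
$d^{2/5}\le T\le d^{3/5}$. Then $k(\tau_d)\ll\sqrt{d\eta}$.
\end{proposition}

\begin{proof}
First take $w(\sigma)=e^\sigma/(e^\sigma+T^2)$ with $T\ge d^{2/5}$.
Lemma~\ref{lem:initial} and partial summation give
\[
 \Phi_2(0)\ll\sum_{0<t_\rho\le d^{3/5}}\frac{\delta_\rho^2}{\max(t_\rho,T)^2}
 +\frac{d^{3/5}}T\,md^{-5/4}\log^2d\ll\frac{\eta^2}{T\log d}.
\]
Since $m\tau_d=o(1)$, Lemma~\ref{lem:weighted} extends this bound to all
$\tau\le\tau_d$. Put
\[
 H=\sqrt{d\eta},\qquad T_0=H/\log d,\qquad \Theta=\eta^2/H,\qquad
 x=\sigma-2\log T_0,
\]
and let $B_n$ be the interval $n/2\le x<(n+1)/2$. Taking $T=T_0e^{n/4}$, we
find that at all times
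\begin{equation}\label{eq:blocks}
 \sum_{x_j<0}e^{x_j}\theta_j^2\ll\Theta,\qquad
 \sum_{\sigma_j\in B_n}\theta_j^2\ll\Theta e^{-n/4}\quad(n\ge0).
\end{equation}
By \eqref{eq:growth}, only $O(H)$ zeros have $x_j<0$. With
$Q=\sum_ne^{n/16}k_n^2$, it follows that $k(\tau)\ll H+Q^{1/2}$. As
$k(\tau)$ is nonincreasing, it suffices to find one time with $Q\ll H^2$.

Suppose that $Q\ge MH^2$ at all times, where $M\ge1$. Now use the weight
$w=e^x(1+e^x)^{-7/8}$, which is $\asymp e^{n/16}$ on $B_n$, and put
$\Psi=e^{-Cm\tau}\Phi_1$. Cauchy--Schwarz and \eqref{eq:blocks} give
\[
 \Psi\ll\sqrt{H\Theta}+\sum_ne^{-n/16}\sqrt{k_n\Theta}\ll\Theta^{1/2}Q^{1/4}.
\]
Lemma~\ref{lem:weighted} then gives $-\dot\Psi\gg Q\gg\Psi^4/\Theta^2$.
Integrating the derivative of $\Psi^{-3}$ over the first half of the time
interval, we get $\Psi(\tau_d/2)\ll(d\Theta^2)^{1/3}=\eta$. On the second
half, $\Psi$ decreases by $\gg MH^2/d=M\eta$. Hence $M\ll1$.
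\end{proof}

\section{Restoring the large zeros}\label{sec:restoring}

We now pass from $F_1$ to $F$. With $D$ denoting differentiation in $x$,
every subproduct $G$ satisfies
\[
 G(D)x^n=x^n(\J_nG)(n/x).
\]
Thus the missing factors act as differential operators on the reciprocal
polynomial. Put $P_n=F_1(D)x^n$ for $d\le n\le2d$. Then $P_n$ has degree
$n$, is divisible by $x^{n-m}$, and satisfies $P_{n+1}'=(n+1)P_n$.

\subsection{A disk without nonreal zeros}

The following argument combines Jensen's disks with Gontcharoff's
inequality, as in the work of Kim \cite{Kim} and Ki and Kim \cite{KK}.

\begin{lemma}\label{lem:disk}
Let $r_0=4800^{-2}$. All zeros of $P_d$ in $|x|<r_0$ lie in $(-\infty,0]$.
\end{lemma}

\begin{proof}
The zeros of $F_1$ lie in the convex parabolic region
$\Pi=\{u^2:|\Re u|\le1/2\}$, which contains $0$ and on which
$|\Im z|\le|z|^{1/2}$. Let $\mathcal H\supset\Pi$ be a closed half-plane.
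By Szeg\H{o}'s composition theorem \cite[Theorem~(16,1)]{Marden}, each zero
of $\J_nF_1$ equals $-\alpha\beta$, where $\alpha\in\mathcal H$ and $\beta$
is a zero of $\J_n(1+z)^m$. Now
$(1+D)^mx^n=m!\,x^{n-m}L_m^{(n-m)}(-x)$. The zeros of this Laguerre
polynomial $L_m^{(n-m)}$ are real and equal $n+O(\sqrt{mn})$, by
Gershgorin's theorem for its Jacobi matrix. So $0<-\beta\le2$, and all
zeros of $\J_nF_1$ lie in $2\Pi$. Every zero of $P_n$ therefore satisfies
\begin{equation}\label{eq:parabola}
 |\Im x|\le\sqrt{2/d}\,|x|^{3/2}.
\end{equation}

Positive zeros of $P_d$ come from inner zeros of $G_{\tau_d}$ and exceed
$d/R_0$. Suppose then that $P_d(x_d)=0$, with $\Im x_d>0$ and
$r=|x_d|<r_0$. Given a zero $x_n$ of $P_n$ in the upper half-plane, we find
a zero $x_{n+1}$ of $P_{n+1}$ there with
\begin{equation}\label{eq:chain}
 |x_{n+1}|\le2|x_n|,\qquad
 (\Re x_{n+1}-\Re x_n)^2\le(\Im x_{n+1})^2-(\Im x_n)^2.
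\end{equation}
If $P_{n+1}(x_n)=0$, take $x_{n+1}=x_n$. Otherwise $P_{n+1}'/P_{n+1}$
vanishes at $x_n$ and $\bar x_n$, so
$\sum_z1/((x_n-z)(\bar x_n-z))=0$, summed over the zeros of $P_{n+1}$. The
origin contributes $(n+1-m)|x_n|^{-2}$, and the zeros with $|z|>2|x_n|$
contribute at most $m|x_n|^{-2}$ in modulus. Some other term thus has
negative real part, which gives \eqref{eq:chain}.

By Cauchy--Schwarz, \eqref{eq:chain}, and \eqref{eq:parabola}, the polygon
$x_d,\dots,x_n$ has length at most $2\sqrt d\,\Im x_n\le3|x_n|^{3/2}$. If
$|x_{n-1}|\le2r$, this is at most $24r^{3/2}\le r/200$, and so
$|x_n|\le2r$. By induction, the polygon $x_d,\dots,x_{2d}$ has length at
most $r/200$.

Let $f=P_{2d}$, and let $\Delta$ and $\Delta'$ be the closed disks about
$x_d$ of radii $r/200$ and $r/2$. Gontcharoff's inequality states that if
$f^{(j)}(u_j)=0$ with $u_j\in\Delta$ for $0\le j<d$, then for $x\in\Delta$,
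\[
 |f(x)|\le\frac{\max_\Delta|f^{(d)}|}{d!}
 \Bigl(|x-u_0|+\sum_{0<j<d}|u_j-u_{j-1}|\Bigr)^d.
\]
With $u_j=x_{2d-j}$ and Cauchy's estimate on circles of radius $r/4$, this
gives $\max_\Delta|f|\le(3/50)^d\max_{\Delta'}|f|$. On the other hand, $f$
is $x^{2d-m}$ times a polynomial of degree $m$. The modulus of the first
factor varies on $\Delta'$ by a ratio of at most $9^d$. The maximum of the
second grows by a factor of at most $100^m$ from $\Delta$ to $\Delta'$.
Hence $1\le(27/50)^d100^m$, which is false because $m=o(d)$.
\end{proof}

\subsection{The remaining factors}

Group the factors of $F/F_1$ into real factors. Up to positive constants,
they give operators
\[
 \cL=D+a\qquad\text{or}\qquad\cL=(D+a)^2+b^2,
\]
where $\lambda=a+ib$, $a\ge|\lambda|/2>d^{6/5}/2$, and $b^2\le2a$. Let
$e\in\{1,2\}$ be the order of $\cL$, and put $\ell=d^{11/20}/a$. By
\eqref{eq:zeros}, the sum of $\ell$ over all these operators is
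$O(d^{-1/20}\log d)$.

Obreschkoff \cite{Obreschkoff} showed that such operators preserve
hyperbolicity in degree $d$. We need a version that tolerates nonreal
zeros. To keep track of multiplicities, let
$Z_n(f)=\sum_{x\le0}\min(n,\operatorname{ord}_xf)$.

\begin{lemma}\label{lem:factor}
Let $f=G(D)x^d$, where $G$ is a real subproduct of $F$. Suppose that all
zeros of $f$ in $|x|<r$ lie in $(-\infty,0]$, where $r\ge r_0/2$. Then the
same holds for $\cL f$ in $|x|<r-\ell$, and $Z_n(\cL f)\ge Z_{n+1}(f)$ for
all $n\ge1$.
\end{lemma}

\begin{proof}
Call $R$ \emph{good} if $\sum_z\bigl|R-|z|\bigr|^{-1}\le a/4$, summed over
the zeros of $f$. Every interval of length $\ell$ in $[r_0/4,\infty)$
contains a good $R$. Indeed, the zeros with $|z|<r_0/8$ contribute
$O(d)=o(a)$. By \eqref{eq:growth}, there are at most $M=C\sqrt d\log d$
others. Delete the points within $\ell/(4M)$ of their moduli. At least half
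of the interval remains, and on it their average contribution is
$O(M\ell^{-1}\log M)=o(a)$.

Let $R$ be good. On $|x|=R$ we have $|f'/f|\le a/4$ and
$|f''/f|\le a^2/16$, so $|a^{-e}\cL f/f-1|<1$. Hence $f$ and $\cL f$ have
equally many zeros in $|x|<R$, and $\cL f/f>0$ at $-R$.

Let $x_1<\dots<x_h$ be the distinct zeros of $f$ in $(-R,0]$, with
multiplicities $q_i$, and put $x_0=-R$. If $q_i>e$, then $x_i$ is a zero of
$\cL f$ of multiplicity $q_i-e$. We claim that $\cL f$ has at least
$\sum_i\min(q_i,e)$ other distinct zeros in $(-R,0]$. The lemma follows
from this claim on taking a good $R\in[r-\ell,r]$ for the first assertion,
and a sufficiently large good $R$ for the second.

Put $u=a+f'/f$. On each interval $(x_{i-1},x_i)$, the limit of $u$ is at
least $3a/4$ at the left end and is $-\infty$ at the right end. So $u$
vanishes at some point $v$ of the interval. For $e=1$ we have $\cL f=uf$,
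and the claim follows.

For $e=2$ we have $\cL f/f=u'+u^2+b^2$. We show that this is negative at
some $y_i\in(x_{i-1},x_i)$. If $|v|\le r_0/4$, the nonreal zeros of $f$
contribute $O(d)$ to both $u(v)$ and $u'(v)$. The real zeros $z$ then
satisfy $\sum1/(v-z)=-a+O(d)$, and Cauchy--Schwarz gives
\[
 u'(v)\le-\frac{a^2}{2d}+O(d)<-b^2.
\]
So we may take $y_i=v$. If $v<-r_0/4$, suppose that $u'+u^2+b^2\ge0$ on the
whole interval. With $B=\sqrt{2a}$, the derivative of $\arctan(u/B)$ is
then at least $-B$. Since $B\ell=o(1)$, we get $u\le B$ on
$[v-\ell,v]\cap(x_{i-1},x_i)$. This forces $x_{i-1}<v-\ell$, and
$|f'/f|\ge a-B>a/4$ on $[v-\ell,v]$. That is impossible, because
$[|v|,|v|+\ell]$ contains a good radius.

Finally, $\cL f/f\to+\infty$ at $x_i$ when $q_i\ge2$. Thus, if $h\ge1$, the
polynomial $\cL f$ has a zero in $(-R,y_1)$. For $i<h$, it changes sign on
$(y_i,y_{i+1})$ if $q_i=1$, and has a zero in each of $(y_i,x_i)$ and
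$(x_i,y_{i+1})$ if $q_i\ge2$. If $q_h\ge2$, it also has a zero in
$(y_h,x_h)$. These are $\sum_i\min(q_i,2)$ zeros, as claimed.
\end{proof}

\begin{proposition}\label{prop:transfer}
We have $E(d)\le2k(\tau_d)+m_0+1$.
\end{proposition}

\begin{proof}
The real outer zeros of $G_{\tau_d}$ are negative, so
$Z_d(P_d)\ge d-m_0-2k(\tau_d)$. Set aside $d$ of the operators $\cL$, and
apply the others to $P_d$ in turn, normalized to keep the polynomial monic.
By Lemma~\ref{lem:disk} and $\sum\ell=o(1)$, Lemma~\ref{lem:factor} applies
at every step. Since $Z_{d+1}=Z_d$, the count $Z_d$ never decreases. The
lower bound for $Z_d$ and the hypothesis of Lemma~\ref{lem:factor} pass to
the limit polynomial $f$, by continuity of the zeros. Applying the $d$
reserved operators now gives
\[
 Z_1(F(D)x^d)\ge Z_{d+1}(f)\ge d-m_0-2k(\tau_d).
\]
The left side counts distinct nonpositive zeros, at most one of which is
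$0$.
\end{proof}

\section{Counting the real zeros}\label{sec:counting}

Propositions~\ref{prop:log} and~\ref{prop:transfer}, together with
\eqref{eq:E}, prove the upper bound in Theorem~\ref{thm:two-sided}. We now
insert zero-density estimates. The symmetry of the zeros gives
\begin{equation}\label{eq:V}
 V_K(T)=4\int_0^{1/2}\alpha\,N_K\!\left(\tfrac12+\alpha,T\right)\dd\alpha.
\end{equation}
Selberg's theorem \cite[Theorem~9.19(C)]{Titchmarsh} states that
\begin{equation}\label{eq:Selberg}
 N_\Q\!\left(\tfrac12+\alpha,T\right)\ll T^{1-c\alpha}\log T\qquad(\alpha\ge0),
\end{equation}
with $c=1/4$. The same estimate, with some $c>0$, holds for the zeros of a
fixed Dirichlet $L$-function by Fujii \cite{Fujii}. It also holds for the
$L$-function of a fixed unitary cuspidal representation of $\mathrm{GL}_2$
over $\Q$, by Beckwith, Liu, Thorner, and Zaharescu
\cite[Theorem~1.1]{BLTZ}.

\begin{proof}[Proof of Theorem~\ref{thm:Dedekind}]
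The first assertion follows from \eqref{eq:E} and
Propositions~\ref{prop:collective} and~\ref{prop:transfer}, with
$\eta=\eta_K(d+m_K)$. Suppose that $K$ lies in an abelian extension of a
quadratic field. The normal closure of that extension over $\Q$ is still
abelian over the quadratic field. Every irreducible representation of its
Galois group over $\Q$ therefore either has dimension one or is induced
from a character of the quadratic field. In the second case it corresponds
to a cuspidal representation of $\mathrm{GL}_2$ \cite[Section~12]{JL}. So
$\zeta_K$ is a product of $L$-functions satisfying \eqref{eq:Selberg}. By
\eqref{eq:V}, we get $V_K(T)\ll T/\log T$ and $\eta_K(d)\ll1$.
\end{proof}

For the constant in Theorem~\ref{thm:main}, we combine Littlewood's lemma
with Levinson's mean value, using the choice of mollifier in Conrey
\cite{Conrey}.

\begin{lemma}\label{lem:variance}
We have $V_\Q(T)\le(\pi/9+o(1))\,T/\log T$.
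\end{lemma}

\begin{proof}
Put $L=\log T$. Fix $R>0$, $0<\vartheta<1/2$, and a real polynomial $P$
with $P(0)=0$ and $P(1)=1$. Let
$\psi(s)=\sum_{n\le T^\vartheta}\mu(n)n^{R/L-s}P(1-\log n/(\vartheta L))$.
By \cite[Lemma~3 and Section~2]{Young}, the mean of
$|\zeta\psi(\frac12+R/L+it)|^2$ over $T/2\le t\le T$ tends to
\[
 1+\frac{1-e^{-2R}}{2R\vartheta}\int_0^1\bigl(P'(x)-R\vartheta P(x)\bigr)^2\dd x.
\]
As $P$ approaches $\sinh(R\vartheta x)/\sinh(R\vartheta)$ in $C^1[0,1]$,
this tends to $1+(1-e^{-2R})/(e^{2R\vartheta}-1)$. As $\vartheta\to1/2$, it
tends further to $1+e^{-R}+e^{-2R}$. Littlewood's lemma
\cite[Section~9.9]{Titchmarsh} gives
\[
 2\pi\sum_{T/2<t_\rho\le T}\left(\delta_\rho-\frac RL\right)_+
 \le\int_{T/2}^T\log\left|\zeta\psi\!\left(\tfrac12+\tfrac RL+it\right)\right|\dd t+O(L).
\]
By concavity of the logarithm, the left side is therefore at most
$\frac T4\log(1+e^{-R}+e^{-2R})+o(T)$. By \eqref{eq:Selberg}, it is also
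$O(Te^{-R/4})$ uniformly in $R$. We may thus integrate over $R$ to obtain
\[
 \sum_{T/2<t_\rho\le T}\delta_\rho^2
 \le\frac{T}{2\pi L}\left(\int_0^\infty\log\frac{1-e^{-3R}}{1-e^{-R}}\dd R+o(1)\right)
 =\left(\frac\pi{18}+o(1)\right)\frac TL.
\]
Summing over dyadic intervals proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N^*(t)$ count the zeros of $\zeta$ with $\delta_\rho\ne0$ and
$0<t_\rho\le t$. Since $\log^+y\le y^2/(2e)$, each of these zeros
contributes at most
\[
 \log^+\frac T{t_\rho}+\frac{15d}e\,\frac{\delta_\rho^2}{\max(t_\rho,T)^2}
\]
to the sum in \eqref{eq:two-sided}, for any $T>0$. Partial summation gives
\begin{equation}\label{eq:split}
 E_\Q(d)\le C+\int_0^TN^*(t)\frac{\dd t}t+\frac{30d}e\int_T^\infty V_\Q(t)\frac{\dd t}{t^3}.
\end{equation}
Asymptotically, at least two thirds of the zeros lie on the critical line
(Alp\"oge and Furman \cite{AF}, who credit the argument to Claude; see
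Lamzouri \cite{Lamzouri} for another proof). Hence
$N^*(t)\le(1+o(1))\,t\log t/(6\pi)$. Choose $T$ with
$T\log T=\pi\sqrt{20d/e}$. Lemma~\ref{lem:variance} then yields
\[
 E_\Q(d)\le(1+o(1))\left(\frac{T\log T}{6\pi}+\frac{10\pi d}{3e\,T\log T}\right)
 =\left(\sqrt{\frac{20}{9e}}+o(1)\right)\sqrt d,
\]
and $\sqrt{20/(9e)}=0.9041\ldots<0.91$.
\end{proof}

\begin{remark}
The two-thirds theorem affects only the constant: the trivial bound for
$N^*$ gives $1.57$ in place of $0.91$. Also, $J^{d,n}$ is a multiple of the
$n$th derivative of $J_{d+n}$, so it has at most $E_\Q(d+n)$ nonreal zeros.
Since \cite{KL} covers $n\ge d^{2/3}$, for large $d$ the polynomial
$J^{d,n}$ has at most $0.91\sqrt d$ nonreal zeros for every shift $n\ge0$.
\end{remark}

\section{Counting the nonreal zeros}\label{sec:converse}

In the other direction, we show that zeros off the critical line survive
the averaging in \eqref{eq:Cauchy} once $d$ is large enough. We use the
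identity $F(z(1+h))/F(z)=\prod_\lambda(1+hp_\lambda(z))$. Since
$|1+u|\le\exp(\Re u+|u|^2/2)$, it gives, for all complex $h$,
\begin{equation}\label{eq:shift}
 \left|\frac{F(z(1+h))}{F(z)}\right|
 \le\exp\Bigl(|h|\Bigl|\sum_\lambda p_\lambda(z)\Bigr|
 +\frac{|h|^2}2\sum_\lambda|p_\lambda(z)|^2\Bigr).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:two-sided}]
We have $|F(ze^{i\phi})/F(z)-1|\le e^{|\phi|S_F(z)}-1$. Thus
\eqref{eq:Cauchy} gives $\J_dF/F=1+o(1)$ wherever $S_F=o(\sqrt d)$. Put
$\theta=\frac12d^{-1/2}\log^3d$, and apply Lemma~\ref{lem:matching} with
$T=1/\theta$ and $\epsilon=d^{-1/2}(\log d)^{3/2}$. If $t_\rho>0$ and
$|\delta_\rho|/t_\rho\ge\theta$, then $|\lambda|\le T^2$, and $\arg\lambda$
has distance $\gg\theta$ from $\pi\mathbb Z$. Since
$\epsilon\log d=o(\theta)$, the matched zero of $\J_dF$ is nonreal. So there
are at most $E(d)$ such $\rho$, and \eqref{eq:E} completes the proof.
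\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}\textup{(a)}]
Under the density condition, \eqref{eq:V}, \eqref{eq:Selberg}, and
dominated convergence give $V_\Q(T)=o(T/\log T)$. Taking $T\log T$ to be an
arbitrarily small multiple of $\sqrt d$ in \eqref{eq:split} gives
$E_\Q(d)=o(\sqrt d)$.

Conversely, assume $E_\Q(d)=o(\sqrt d)$, fix $\varepsilon>0$, and put
$L=\log T$. It suffices to show that $o(TL)$ zeros have $T<t_\rho\le2T$ and
$\delta_\rho\ge\varepsilon/L$. Fix a large $A$. For $T\le t\le2T$, the
factors with $|\lambda|>16T^2$ contribute $O(TL)$ to $S_F(-t^2)$. For the
others we write
\[
 p_\lambda(-t^2)=\frac t2\left(\frac1{t-\sqrt\lambda}+\frac1{t+\sqrt\lambda}\right).
\]
The $O(TL)$ numbers $v=\pm\sqrt\lambda$ are symmetric about the real axis.
So $\sum_v1/(t-v)$ is the Hilbert transform of a sum of Poisson kernels and
point masses of total mass $O(TL)$. By Kolmogorov's weak-type inequality,
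its modulus exceeds $AL$ on a set of measure $O(T/A)$. Likewise
$\sum_v|t-v|^{-2}\le A^2L^2$ outside a set of measure $O(T/A)$, as one sees
by deleting the points within $1/(AL)$ of some $\Re v$ and integrating over
the rest. Outside these sets, \eqref{eq:shift} gives
\begin{equation}\label{eq:good-point}
 |F(-t^2(1+h))/F(-t^2)|\le\exp(1+B^2|h|^2),\qquad B=CATL.
\end{equation}

Divide $(T,2T]$ into $\lceil TL\rceil$ equal cells. Only $O(TL/A)$ cells
contain no $t$ satisfying \eqref{eq:good-point}. Fujii's estimate
\cite{Fujii}, \cite[Section~9.25]{Titchmarsh} gives
$\int_0^{2T}(N(t+2/L)-N(t))^2\dd t\ll T$, where $N(t)=N_\Q(0,t)$. By
Cauchy--Schwarz, these cells contain $O(TL/\sqrt A)$ ordinates. By
\eqref{eq:Selberg}, only $O(TLe^{-A/4})$ zeros have $\delta_\rho>A/L$.

In each remaining cell choose $t$ satisfying \eqref{eq:good-point}. Take
$d=\lceil MB^2\rceil$ with $M$ large, and put
\[
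 g(\omega)=\frac{F(-(t+\omega/L)^2)}{F(-t^2)},\qquad
 \widetilde g(\omega)=\frac{\J_dF(-(t+\omega/L)^2)}{F(-t^2)}
 \qquad(|\omega|<A+3).
\]
Then $g(0)=1$ and $g\ll_A1$. By \eqref{eq:good-point} and Cauchy's estimate
on circles of radius $1/B$, rotating the argument of $F$ in the numerator
through $\phi$ changes $g$ by $O_A(B|\phi|e^{4B^2\phi^2})$. Hence
\eqref{eq:Cauchy} gives $\widetilde g-g\ll_AM^{-1/2}$.

The possible functions $g$ form a normal family with no identically zero
limit. By Hurwitz's theorem, we may therefore fix $M=M(A,\varepsilon)$ so
that $\widetilde g$ has at least as many zeros in
$\{|\Re\omega|<2,\ 0<\Im\omega<A+1\}$ as $g$ has in
$\{|\Re\omega|\le1,\ \varepsilon\le\Im\omega\le A\}$. The latter zeros
include $\omega=L(t_\rho-t+i\delta_\rho)$ for each $\rho$ in the cell with
$\varepsilon\le L\delta_\rho\le A$. The former give nonreal zeros of
$\J_dF$, each arising from $O(1)$ cells. The number of zeros in question is
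thus $\ll E(d)+TL/\sqrt A$, with an absolute constant. Since $E(d)=o(TL)$
and $A$ is arbitrary, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}\textup{(b)}]
The density condition gives $V_K(T)=o(T\log T)$. Hence
$\eta_K(d)=o(\log d)$, and Theorem~\ref{thm:Dedekind} applies.

Conversely, assume $E(d)=o(\sqrt{d\log d})$. Suppose that, along a sequence
$T\to\infty$, there are $\gg TL$ zeros with $T<t_\rho\le2T$ and
$\delta_\rho\ge\varepsilon$, where $L=\log T$. Take
$d=\lceil MT^2L\rceil$, with $M\to\infty$ so slowly that $E(d)=o(TL)$. For
an integer $t\in[T-1,2T]$, put $z_0=(2+it)^2$ and
\[
 g(\omega)=F((it+\omega)^2)/F(z_0),\qquad
 \widetilde g(\omega)=\J_dF((it+\omega)^2)/F(z_0).
\]
By \eqref{eq:zeros}, there are $\gg T$ choices of $t$ for which $g$ has
$\gg L$ zeros in $[\varepsilon,\frac12]+i[0,1]$. Among them, choose one for
which $\widetilde g$ has $o(L)$ zeros in
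$\Omega=\{|\omega|<3,\ \Re\omega>0\}$. This is possible because such zeros
give nonreal zeros of $\J_dF$.

The Euler product and Stirling's formula give $|F(z_0)|\ge e^{-CT}$ and
$\sum p_\lambda(z_0)=z_0F'(z_0)/F(z_0)\ll TL$. By \eqref{eq:zeros},
$\sum|p_\lambda(z_0)|^2\ll T^2L$. So \eqref{eq:shift} and \eqref{eq:Cauchy}
give
\begin{equation}\label{eq:global}
 |F(z_0(1+h))|+|\J_dF(z_0(1+h))|\le|F(z_0)|\,e^{CL(1+T^2|h|^2)}
 \qquad(h\in\mathbb C).
\end{equation}
We claim that for fixed $H,B>0$, uniformly for bounded $\omega$,
\begin{equation}\label{eq:mutual}
 |\widetilde g(\omega)|\ll\max_{|\omega'-\omega|\le H}|g(\omega')|+T^{-B},\qquad
 |g(\omega)|\ll\max_{|\omega'-\omega|\le H}|\widetilde g(\omega')|+T^{-B}.
\end{equation}
For the first bound, split \eqref{eq:Cauchy} at $|\phi|=H/(2T)$. By
\eqref{eq:global}, the outer part contributes $O(e^{CL-cH^2ML})$. For the
second, put $z=(it+\omega)^2$ and use the inverse formula
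\[
 \sum_{j\le d}a_jz^j=\frac{d^{d+1}}{d!}\int_0^\infty\J_dF(z/y)\,y^de^{-dy}\dd y.
\]
The kernel is a probability density of size
$O(\sqrt d\,e^{-d(y-1-\log y)})$. The range $y\ge1/4$ is therefore treated
in the same way, by splitting at $|y-1|=H/(2T)$. For $y\le1/4$, apply the
maximum principle to the polynomial $y^d\J_dF(z/y)$ and use
\eqref{eq:growth}. This range contributes $O(\sqrt d\,(e/4)^de^{CTL})$.
Also $\sum_{j>d}|a_jz^j|\ll2^{-d}e^{CTL}$. Both errors are
$O(T^{-B}|F(z_0)|)$, which proves \eqref{eq:mutual}.

The subharmonic functions $L^{-1}\log|g|$ and $L^{-1}\log|\widetilde g|$
are locally uniformly bounded above by \eqref{eq:global}. Neither tends to
$-\infty$ locally uniformly along any subsequence, by $g(2)=1$ and
\eqref{eq:mutual}. By \cite[Theorem~4.1.9]{Hormander}, along a subsequence
they converge in $L^1_{\mathrm{loc}}$ to subharmonic functions $u$ and
$\widetilde u$, and the upper limits of their maxima on compact sets are at
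most the maxima of $u$ and $\widetilde u$. Thus \eqref{eq:mutual} gives
$\widetilde u(\omega)\le\max_{|\omega'-\omega|\le H}u(\omega')$ almost
everywhere, and likewise with $u$ and $\widetilde u$ exchanged. Letting
$H\to0$, we obtain $u=\widetilde u$ almost everywhere, by upper
semicontinuity. But the Laplacian of $u$ has positive mass on
$[\varepsilon,\frac12]+i[0,1]\subset\Omega$, while that of $\widetilde u$
vanishes on $\Omega$. This contradiction, followed by summation over dyadic
intervals, proves the theorem.
\end{proof}

\section*{Appendix: AI declaration}

This paper was written by an AI system. Unlike the theorems of \cite{Ono},
its results have not been formalized in a proof assistant.

\end{document}
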